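# Shape equivalences and base points: the Dydak–Geoghegan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dydak and Geoghegan asked when a pointed morphism of inverse systems that is an unpointed pro-homotopy equivalence must be a pointed one. They conjectured that bounded dimension suffices. We disprove this with towers of 5-dimensional complexes. We then show that the answer is positive, with no restriction on dimension, for shapes of Lindelöf spaces and for ends of locally finite polyhedra. It follows that every weak proper homotopy equivalence of finite-dimensional locally finite polyhedra is a proper homotopy equivalence. For general locally compact metrizable spaces this is false. We also prove that shape equivalences of finite-dimensional Lindelöf spaces and of compact C-spaces are strong shape equivalences.

## 1. Introduction

Let $\mathcal H$ and $\mathcal H_*$ be the unpointed and pointed homotopy categories of connected CW complexes. A morphism of $\mathcal H_*$ that is invertible in $\mathcal H$ is invertible in $\mathcal H_*$. The problem is whether the same holds for pro-$\mathcal H_*$ and pro-$\mathcal H$. It matters because the Whitehead theorems of shape theory and proper homotopy theory need pointed hypotheses. It underlies three geometric questions.

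A map $f:X\to Y$ is a *shape equivalence* if $f^*:[Y,K]\to[X,K]$ is bijective for every ANR $K$, or equivalently for every CW complex $K$. *Pointed shape equivalences* are defined with pointed homotopy classes. A shape equivalence is *strong* if, for all $u,u':Y\to K$, every homotopy $uf\simeq u'f$ is homotopic, relative to its ends, to one induced by a homotopy $u\simeq u'$ [DN].

Two proper maps $P\to Q$ are *weakly properly homotopic* if, for each compact $B\subset Q$, some homotopy between them keeps the complement of some compact subset of $P$ out of $B$. This defines *weak proper homotopy equivalences*.

1. Is every shape equivalence a pointed shape equivalence? [DG]
2. Is every weak proper homotopy equivalence a proper homotopy equivalence? [CS, EH]
3. Is every shape equivalence strong? [DS]

### Previous results

Dydak and Geoghegan [DG] conjectured a positive answer to the pro-homotopy problem for towers of bounded dimension. They proved it under extra hypotheses, such as nonvanishing of the inverse limit of the top homology groups of the universal covers.

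Edwards and Hastings [EH] proved that a weak proper homotopy equivalence of σ-compact, locally compact Hausdorff spaces is weakly properly homotopic to *some* proper homotopy equivalence.

Melikhov [Me, §1.D, referring to Theorem 3.9] states a positive answer to Question 3 for finite-dimensional compact metric spaces. I claim no novelty for that case.

My account of [CS], [DG] and [DS] is from memory. No proof below depends on it.

### New results

Lindelöf spaces are assumed regular and Hausdorff. They include all compact Hausdorff spaces and all separable metrizable spaces.

**Theorem A.** *Let $f:X\to Y$ be a shape equivalence, with $X$ Lindelöf. Then $f:(X,x)\to(Y,f(x))$ is a pointed shape equivalence for every $x\in X$. In particular, it induces isomorphisms of all homotopy pro-groups.*

**Theorem B.** *A weak proper homotopy equivalence of connected, locally finite simplicial complexes induces a pointed pro-homotopy equivalence at every end, for every base ray. If the complexes are finite-dimensional, it is a proper homotopy equivalence.*

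A space is a *C-space* if, for every sequence of open covers $\mathcal U_i$, there are disjoint open families $\mathcal V_i$ refining $\mathcal U_i$ that together cover the space. All countable-dimensional compact metric spaces are C-spaces. A space has *shape dimension at most $d$* if each of its maps to an ANR factors, up to homotopy, through a polyhedron of dimension at most $d$.

**Theorem C.** *Let $X$ be a compact Hausdorff C-space, or a Lindelöf space of finite shape dimension. Then every shape equivalence $X\to Y$ is strong.*

**Theorem D.**

1. *There is a morphism of towers of pointed connected CW complexes of dimension at most $5$ that is invertible in pro-$\mathcal H$ but does not induce an isomorphism of fundamental pro-groups. Thus the Dydak–Geoghegan conjecture is false.*
2. *There is a locally compact, separable metrizable space with a proper self-map that is weakly properly homotopic to the identity but is not a proper homotopy equivalence.*

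I do not settle Question 3 for arbitrary compacta, or Question 2 for infinite-dimensional polyhedra.

### Method

We use a standard device that also appears in Prasolov's cosheafification [Pr]. One applies $\operatorname{Hom}(-,K)$ to a pro-object, for all ordinary objects $K$. This detects isomorphisms, turns costalks into stalks, and replaces inverse systems by exact filtered colimits. Here it reduces the problem to an equality of stabilizers.

Prasolov also identifies the constant cosheaf with pro-$\pi_0$. We give a cohomology class a *support* in pro-$\pi_0$ of a covering space. A nonempty invariant support that is finite at each level forces the equality of stabilizers. When that finiteness is unavailable, a local gluing argument takes its place.

## 2. A criterion in terms of stabilizers

A *system* is an inverse system $\mathbf X=(X_\lambda,p_{\lambda\mu})$ in $\mathcal H_*$ over a directed set. Put
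$$[\mathbf X,K]_*=\varinjlim_\lambda[X_\lambda,K]_*,$$
and let $p_\lambda\in[\mathbf X,X_\lambda]_*$ be the projection. A morphism $f$ of systems is invertible in pro-$\mathcal H_*$ exactly when $f^*$ is bijective on $[-,K]_*$ for all $K\in\mathcal H_*$. The same holds without base points.

The group $\pi_1K$ acts on $[\mathbf X,K]_*$, with orbit set $[\mathbf X,K]$. Write $J(v)$ for the stabilizer of $v$. For a map $v:P\to K$ of complexes, this is Gottlieb's group of tracks of the base point under self-homotopies of $v$. It centralizes $v_*\pi_1P$. In general,
$$J(c\cdot v)=cJ(v)c^{-1},\qquad J(v)\subset J(vf),\qquad g_*J(v)\subset J(gv).$$
If $v$ is represented by compatible classes $v_\mu:X_\mu\to K$, then $J(v)$ is the directed union of the groups $J(v_\mu)$.

For $\kappa\le\lambda$, define subgroups of $\pi_1X_\kappa$ by
$$H^\kappa_\lambda=(p_{\kappa\lambda})_*\pi_1X_\lambda,\qquad J^\kappa_\lambda=(p_{\kappa\lambda})_*J(p_\lambda).$$
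Say that $\mathbf X$ has **property (F) at $\kappa$** if there is $\lambda\ge\kappa$ such that
$$[J^\kappa_\lambda:J^\kappa_\lambda\cap H^\kappa_\mu]<\infty\quad\text{for all }\mu\ge\kappa .$$

**Proposition 1.** *Let $f:\mathbf X\to\mathbf Y$ be a morphism of pro-$\mathcal H_*$ that is invertible in pro-$\mathcal H$. If $\mathbf X$ has (F) at every index, then $f$ is invertible in pro-$\mathcal H_*$.*

*Proof.* For each $K$, the map $f^*:[\mathbf Y,K]_*\to[\mathbf X,K]_*$ is equivariant and bijective on orbits. Hence it is surjective, and it is injective provided that $J(u)=J(uf)$ for every $u$.

Represent $v=uf$ by $v_\kappa$, and put $v_\mu=v_\kappa p_{\kappa\mu}$. Take $\lambda$ as in (F), and set
$$\Lambda=(v_\lambda)_*J(p_\lambda)\subset J(v).$$
By surjectivity, choose $u_\mu\in[\mathbf Y,X_\mu]_*$ with $u_\mu f=p_\mu$ for each $\mu$. Put $u'=v_\lambda u_\lambda$. Since $u'f=uf$, we have $u=g\cdot u'$ for some $g\in J(v)$. So it suffices to prove $J(v)\subset J(u')$.

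Let $\gamma\in J(v)$. It centralizes $(v_\mu)_*\pi_1X_\mu$ for large $\mu$. By (F), its orbit $O\subset J(v)$ under conjugation by $\Lambda$ is finite. Choose $\mu\ge\lambda$ with $O\subset J(v_\mu)$.

Both $p_{\lambda\mu}u_\mu$ and $u_\lambda$ are sent to $p_\lambda$ by $f^*$. Hence $p_{\lambda\mu}u_\mu=c\cdot u_\lambda$ with $c\in J(p_\lambda)$. If $\bar c\in\Lambda$ is the image of $c$, then
$$O\subset J(v_\mu)\subset J(v_\mu u_\mu)=\bar c\,J(u')\,\bar c^{-1}.$$
Since $\bar c^{-1}O\bar c=O$, we conclude that $\gamma\in J(u')$. ∎

## 3. Two sources of property (F)

For a $\pi_1X_\lambda$-module $L$, put
$$\check H^i(L)=\varinjlim_{\mu\ge\lambda}H^i(X_\mu;L).$$
Cochains are equivariant cochains on universal covers. Short exact sequences of modules give long exact sequences for $\check H^*$. An additive map $L\to L'$ induces a map on $\check H^*$ as soon as it is $H^\lambda_\mu$-equivariant for some $\mu$.

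An absolute or relative class on $X_\lambda$ *survives* if its image in $\check H^*(L)$ is nonzero.

**Lemma 2.** *Multiplication by $c\in J(p_\lambda)$ acts on $\check H^*(L)$ and fixes every class that comes from $X_\lambda$.*

*Proof.* We have $c\in J(p_{\lambda\mu})$ for some $\mu$. So $c$ centralizes $H^\lambda_\mu$, and the action is defined. The lift $\tilde p$ of $p_{\lambda\mu}$ to universal covers is $\pi_1X_\mu$-equivariantly homotopic to $c\tilde p$. For an equivariant cocycle $a$, the cocycles $\tilde p^*a$ and $(c\tilde p)^*a=c\cdot\tilde p^*a$ are therefore cohomologous. ∎

Call the term $X_\lambda$ **tame** if it has a finite subcomplex $D$ such that, for every $L$, no class of $H^*(X_\lambda;L)$ that vanishes on $D$ survives. Finite complexes are tame.

**Proposition 3.** *If $X_\lambda$ is tame for all $\lambda\ge\kappa$, then (F) holds at $\kappa$.*

*Proof.* Write $G=\pi_1X_\kappa$ and $H_\mu=H^\kappa_\mu$.

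*Step 1: a nonzero class with free coefficients.* Choose exact sequences of $G$-modules
$$0\to M_{i+1}\to F_i\to M_i\to0,$$
with $M_0=\mathbb Z$ and each $F_i$ free. Apply the connecting maps repeatedly to $z_0=1\in H^0(X_\kappa;\mathbb Z)$. This gives classes $z_i\in H^i(X_\kappa;M_i)$, versions of the powers of the Berstein class.

The class $z_0$ survives. By tameness, $z_i$ does not survive for large $i$. Choose $i$ such that $z_i$ survives and $z_{i+1}$ does not. By exactness, the image of $z_i$ lifts to a nonzero class $\alpha\in\check H^i(F_i)$. Choose $\lambda\ge\kappa$ such that $\alpha$ comes from $X_\lambda$.

*Step 2: its support.* Write $F_i=\mathbb ZG\otimes T$, with $T$ free abelian. For $s\subset G$, let $e_s$ be the coordinate projection onto $\mathbb Z[s]\otimes T$. If $s$ is a union of cosets $H_\mu g$, then $e_s$ is $H_\mu$-equivariant and acts on $\check H^i(F_i)$. For $\mu\ge\lambda$, define
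$$S_\mu=\{s\in H_\mu\backslash G: e_s\alpha\ne0\}.$$

Represent $\alpha$ by a cocycle $a$ on $X_\mu$, and let $D\subset X_\mu$ witness tameness. The values of $a$ on all cells over $D$ lie in $\mathbb Z[s]\otimes T$, where $s$ is a finite union of cosets $H_\mu g$. Thus $(1-e_s)a$ vanishes over $D$, and $\alpha=e_s\alpha$. It follows that $S_\mu$ is finite and nonempty.

For $\nu\ge\mu$, the projection $H_\nu\backslash G\to H_\mu\backslash G$ sends $S_\nu$ into $S_\mu$, because $e_{s'}e_s=e_{s'}$ when $s'\subset s$.

*Step 3: counting.* Let $c_1,\dots,c_r\in J^\kappa_\lambda$ have distinct cosets $H_\mu c_j$. Choose $\nu\ge\mu$ such that all $c_j$ centralize $H_\nu$, and choose $s=H_\nu g\in S_\nu$. Then $c_js=H_\nu c_jg$, and Lemma 2 gives
$$e_{c_js}\alpha=e_{c_js}c_j\alpha=c_je_s\alpha\ne0.$$
So the $r$ distinct cosets $H_\mu c_jg$ belong to $S_\mu$. Therefore
$$[J^\kappa_\lambda:J^\kappa_\lambda\cap H_\mu]\le|S_\mu|<\infty$$
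for $\mu\ge\lambda$. Directedness gives finiteness for all $\mu\ge\kappa$. ∎

Propositions 1 and 3 already prove Theorem A for continua. The next lemma handles terms that are not tame.

**Lemma 4.** *Let $X_\nu=R\cup W$ be a union of simplicial subcomplexes. Let $E\to X_\nu$ be a covering, possibly disconnected, with a section $\varepsilon$ over $W$. Suppose that:*

- *$p_{\nu\mu}$ is represented by a pointed simplicial map $r$ with a lift $\varepsilon':X_\mu\to E$ that equals $\varepsilon r$ on $r^{-1}W$;*
- *some class $\alpha\in H^*(X_\nu,R;L)$ survives.*

*Then $J(p_\nu)$ fixes the point $\omega=\varepsilon'(*)$ of the fibre $\Omega$ of $E$.*

*Proof.* Over $W$, the section gives a map of local systems $L\to L\otimes\mathbb Z[\Omega]$. By excision,
$$H^*(X_\nu,R;-)=H^*(W,W\cap R;-),$$
so this map carries $\alpha$ to a class $\beta\in H^*(X_\nu,R;L\otimes\mathbb Z[\Omega])$.

Let $\iota_\omega(l)=l\otimes\omega$. Excision for $X_\mu=r^{-1}R\cup r^{-1}W$ shows that $r^*\beta=\iota_\omega r^*\alpha$. For $c\in J(p_\nu)$, Lemma 2 now gives, in $\check H^*$,
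$$\iota_\omega\alpha=\beta=c\beta=\iota_{c\omega}c\alpha=\iota_{c\omega}\alpha .$$
Taking the coefficient of $\omega$ is an $H^\nu_\mu$-equivariant map $L\otimes\mathbb Z[\Omega]\to L$. If $c\omega\ne\omega$, applying it gives $\alpha=0$ in $\check H^*(L)$, a contradiction. ∎

## 4. Ends: proof of Theorem B

Let $P$ be a connected, locally finite simplicial complex with a proper ray $\rho$. Exhaust its vertex set by finite sets $C_1\subset C_2\subset\cdots$. In the full subcomplex spanned by the vertices outside $C_n$, let $U_n$ be the component containing a tail of $\rho$. Choosing and transporting base points along $\rho$ makes $(U_n)$ a system.

**Proposition 5.** *This system has (F) at every index.*

*Proof.* Fix $\kappa$. By Proposition 3, we may assume that some $U_n$ with $n\ge\kappa$ is not tame. Let $m>n$, and move the base point of $U_n$ along $\rho$ to that of $U_m$.

Put $W=U_m$, and let $R$ be the subcomplex generated by the simplices of $U_n$ not in $W$. A simplex that meets $W$ without lying in it has a vertex in $C_m$. Hence $W\cap R$ is finite.

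Since $U_n$ is not tame, some surviving class $z$ on $U_n$ vanishes on $W\cap R$. Its restriction to $W$ comes from a class
$$\alpha\in H^*(W,W\cap R;L)=H^*(U_n,R;L).$$
This class agrees with $z$ on $U_m$, so it survives.

Apply Lemma 4 to the covering of $U_n$ corresponding to $H^n_m$, with the pointed lift of $U_m$ as section. We get $J(p_n)\subset H^n_m$. Thus $J^\kappa_n\subset H^\kappa_m$ for all $m\ge\kappa$. ∎

Now let $f:P\to Q$ be a weak proper homotopy equivalence. In particular it is a homotopy equivalence. A homotopy that keeps $P\setminus A$ out of $B$ keeps each component of $P\setminus A$ inside one component of $Q\setminus B$. So weakly properly homotopic maps induce the same map of ends, and the same morphism of pro-$\mathcal H$ at each end.

Consequently $f$ induces a homeomorphism of end spaces and an isomorphism in pro-$\mathcal H$ at each end. With the rays $\rho$ and $f\rho$, the latter is a morphism of pro-$\mathcal H_*$. It is invertible there by Propositions 1 and 5.

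The last assertion follows from the proper Whitehead theorem ([Br, p. 43]; see also [FTW]). It says that a proper map of connected, finite-dimensional, locally finite simplicial complexes is a proper homotopy equivalence if it is a homotopy equivalence, induces a homeomorphism of end spaces, and induces isomorphisms of all homotopy pro-groups at infinity for every base ray. Brown states the last condition using his proper homotopy groups, which are functors of these pro-groups. ∎

## 5. Lindelöf spaces: proof of Theorem A

For a pointed space $(X,x)$, consider the normal open covers $\lambda$ in which exactly one member contains $x$. They are cofinal among all normal covers. Their nerves $N_\lambda$ satisfy
$$[X,K]=\varinjlim[N_\lambda,K],\qquad [X,K]_*=\varinjlim[N_\lambda,K]_*$$
by [MS, Appendix 1, §3].

Let $X_\lambda$ be the base component of $N_\lambda$, and put $\mathbf X_x=(X_\lambda)$. This system is the costalk at $x$ of shape, restricted to clopen sets:
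$$[\mathbf X_x,K]=\varinjlim_{U\ni x\text{ clopen}}[U,K].\tag{1}$$
Indeed, each clopen $U$ corresponds, for large $\lambda$, to a union of components of $N_\lambda$. These unions compute $[U,K]$, and $X_\lambda$ is itself such a union.

If $X$ is Lindelöf, we may use only countable star-finite covers [En, §5.3]. The nerves are then countable and locally finite.

**Proposition 6.** *If $X$ is Lindelöf, then $\mathbf X_x$ has (F) at every index.*

*Proof.* Fix $\kappa$. By Proposition 3, we may assume that some $X_\lambda$ with $\lambda\ge\kappa$ is not tame. Since $\pi_1X_\lambda$ is countable, there are $\mu_1,\mu_2,\ldots\ge\lambda$ with
$$\bigcap_nH^\lambda_{\mu_n}=\bigcap_{\mu\ge\lambda}H^\lambda_\mu.$$
It suffices to find a single $\nu\ge\lambda$ with $J^\lambda_\nu\subset H^\lambda_{\mu_n}$ for all $n$.

Let $w:X\to N_\lambda$ be a canonical map, and list the vertices of $N_\lambda$ as $t_1,t_2,\dots$. Write $\operatorname{st}$ for an open star. Let $E_n\to N_\lambda$ be the disjoint union of a copy of $N_\lambda$ and the pointed covering of $X_\lambda$ corresponding to $H^\lambda_{\mu_n}$.

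The projection $N_{\mu_n}\to N_\lambda$ has a pointed lift to $E_n$: send all components other than the base component to the copy of $N_\lambda$. By homotopy lifting, $w$ has a pointed lift $w_n:X\to E_n$.

Choose a cover $\nu$ and, for each member $V$, a vertex $q(V)=t_k$ such that:

- $w(V)\subset\operatorname{st}(t_k)$;
- for every $n<k$, the set $w_n(V)$ lies in the open star of one vertex $\varepsilon_n(V)$ over $t_k$.

This is possible because only finitely many open conditions are imposed near each point. The map $q$ is simplicial and represents $p_{\lambda\nu}$.

Fix $n$. Let $D\subset X_\lambda$ be the finite subcomplex generated by the simplices with a vertex among $t_1,\dots,t_n$. In $X_\nu$, put $R=q^{-1}D$. Let $W$ be the full subcomplex on the vertices $V$ with $q(V)=t_k$ for some $k>n$. Then $X_\nu=R\cup W$.

The assignment $\varepsilon_n$ is a simplicial lift of $q|W$. Indeed, if several members $V$ have a common point, its image under $w_n$ lies in all the corresponding open stars.

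Next choose $\mu\ge\nu$ and a projection $r:N_\mu\to N_\nu$ such that, for every member $V'$ of $\mu$, the set $w_n(V')$ lies in the open star of one vertex $\varepsilon'(V')$ over $qr(V')$. Then $\varepsilon'$ is a pointed simplicial lift of $qr$. It equals $\varepsilon_nr$ on $r^{-1}W$, because distinct vertices in one fibre have disjoint open stars.

Since $X_\lambda$ is not tame, some class in $H^*(X_\lambda,D;L)$ survives. So does its pullback to $H^*(X_\nu,R;L)$. Lemma 4, applied to $q^*E_n$, gives $J^\lambda_\nu\subset H^\lambda_{\mu_n}$. ∎

Now let $f:X\to Y$ be a shape equivalence and put $y=f(x)$. Testing against a two-point space shows that $V\mapsto f^{-1}V$ is a bijection on clopen sets. For clopen $V$,
$$[Y,K]=[V,K]\times[Y\setminus V,K],$$
and likewise for $X$. Hence each restriction $f^{-1}V\to V$ is a shape equivalence. By (1), the morphism $\mathbf X_x\to\mathbf Y_y$ is invertible in pro-$\mathcal H$. By Propositions 1 and 6, it is invertible in pro-$\mathcal H_*$.

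The stabilizer of a class in $[X,K]_*$ equals that of its restriction to $\mathbf X_x$. This is because a self-homotopy on the base component of a nerve extends by the stationary homotopy on the other components. The same holds for $Y$.

So the equivariant map $[Y,K]_*\to[X,K]_*$ preserves stabilizers. It is bijective on orbits, which are the free classes sending the base point into the base component of $K$. Therefore it is bijective. ∎

## 6. Strong shape: proof of Theorem C

We prove the conclusion for every Lindelöf space $X$ with the following property.

**(C)** For every sequence of maps $g_i:X\to K_i$ to ANRs, there is a finite open cover $U_1,\dots,U_n$ of $X$ such that each $g_i|U_i$ is homotopic to a locally constant map.

A compact C-space has (C). Cover $K_i$ by open sets that are null-homotopic in $K_i$, and let $\mathcal U_i$ be the preimage of this cover. Then take $U_i=\bigcup\mathcal V_i$ and use compactness.

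A space of shape dimension at most $d$ also has (C). Factor $(g_1,\dots,g_{d+1})$ through a polyhedron of dimension at most $d$. In its barycentric subdivision, the open stars of the barycentres of the $j$-simplices are disjoint and contractible. Their unions, for $0\le j\le d$, pull back to the required cover.

For $v:X\to K$, let $\Gamma(v)$ be the group of self-homotopies of $v$, modulo homotopy relative to the ends. A self-homotopy is a map to the free loop space $LK$, which is an ANR when $K$ is. Two maps to $LK$ are homotopic exactly when the self-homotopies are conjugate by a homotopy between the underlying maps.

Fix $u:Y\to K$. Put $B=\Gamma(uf)$, and let $A$ be the image of $\Gamma(u)$ in $B$. Since $f$ is a shape equivalence, it suffices to prove $A=B$. Let $N\subset B$ be the normal subgroup of elements whose track at every point is null-homotopic.

*Step 1: every element of $B$ is conjugate into $A$.* A map $\gamma:X\to LK$ is homotopic to $\delta f$ for some $\delta:Y\to LK$. The underlying map $u'$ of $\delta$ satisfies $u'f\simeq uf$, so $u'\simeq u$. Transporting $\delta$ along this homotopy proves the claim.

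*Step 2: $B=AN$.* Let $\gamma\in B$ and $x\in X$. By Theorem A, Step 1 can be carried out relative to $x$ and $f(x)$, with $LK$ pointed at the loop $\gamma(x)$. It gives $\delta_x\in\Gamma(u)$ such that $(f^*\delta_x)^{-1}\gamma$ has null-homotopic track at $x$.

The null-homotopic loops form a clopen subset of $LK$. So the track is null-homotopic throughout a clopen neighbourhood of $x$. Since $X$ is Lindelöf, a countable clopen partition refines these neighbourhoods. Testing $f$ against a discrete space shows that this partition is the preimage of a clopen partition of $Y$. Gluing the corresponding $\delta_x$ gives $\delta\in\Gamma(u)$ with $(f^*\delta)^{-1}\gamma\in N$.

*Step 3: for every sequence $\gamma_1,\gamma_2,\ldots\in N$, some iterated commutator $[\cdots[[\gamma_1,\gamma_2],\gamma_3],\dots,\gamma_n]$ is trivial.* This adapts G. W. Whitehead's argument bounding nilpotency by category.

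Say that $\gamma$ is *trivial near* a closed set $C$ if its restriction to some open neighbourhood of $C$ is trivial. An Urysohn function then gives a representative of $\gamma$ that is stationary on a smaller open neighbourhood.

Suppose $\gamma$ is stationary on an open set $U$, and $\gamma'$ on an open set $U'$. The formula
$$(z,s,t)\longmapsto\begin{cases}\gamma'(z,t),&z\in U,\\ \gamma(z,s),&z\in U'\end{cases}$$
defines a map on $(U\cup U')\times S^1\times S^1$. It shows that $\gamma$ and $\gamma'$ commute over $U\cup U'$. Hence, if $\gamma$ is trivial near $C$ and $\gamma'$ is trivial near $C'$, their commutator is trivial near $C\cup C'$.

Apply (C) to the maps $\gamma_i$ from $X$ to the ANR of null-homotopic loops. Each $\gamma_i|U_i$ is homotopic to a map into the constant loops, so it is trivial. Take a closed shrinking of the cover $U_1,\dots,U_n$ and apply the preceding paragraph inductively.

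*Step 4: $N\subset A$.* By Steps 1 and 2, every element of $N$ is conjugate *by an element of $N$* into $A\cap N$. Let $M$ be the largest normal subgroup of $N$ contained in $A$.

An element of $N$ that is central modulo $M$ is congruent modulo $M$ to each of its conjugates, so it lies in $A$. By maximality of $M$, the group $N/M$ therefore has trivial centre. If $N/M\ne1$, we can choose $\gamma_1,\gamma_2,\ldots$ successively so that no iterated commutator lies in $M$. This contradicts Step 3.

Thus $N\subset A$, and Step 2 gives $A=B$. ∎

## 7. Counterexamples: proof of Theorem D

Both examples use conjugation by an infinite product $c_1c_2c_3\cdots$. This idea is familiar from the shift of the infinite symmetric group in Heller's work [He]. To bound the dimension in the first example, we give the $c_n$ distinct prime orders.

### 7.1. The groups

Let $\ell_1<\ell_2<\cdots$ be all the primes. Define finite groups by $\Sigma_{-1}=\Sigma_0=1$ and
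$$\Sigma_n=\mathbb F_{\ell_n}[\Sigma_{n-1}/\Sigma_{n-2}]\rtimes\Sigma_{n-1}.$$
Let $c_n$ be the basis vector of the trivial coset. Its centralizer in $\Sigma_{n-1}$ is exactly $\Sigma_{n-2}$. In $\bigcup\Sigma_n$, put
$$G_n=\langle c_i:i\ge n\rangle,\qquad Q_{n,m}=\langle c_i:i\ge n,\ i\ne m\rangle.$$
These groups are countable and locally finite, and $c_n$ centralizes $G_{n+2}$.

The group $G_n$ lies in the kernel of the retraction onto $\Sigma_{n-1}$. So its element orders involve only primes $\ell_i$ with $i\ge n$. Since $Q_{n,m}$ lies in the product of the commuting groups $\Sigma_{m-1}$ and $G_{m+1}$, it has no $\ell_m$-torsion.

Put $g_k=c_1\cdots c_k$ and $x_k=g_k^{-1}c_1g_k$. We claim that $x_k\in\Sigma_k\setminus\Sigma_{k-1}$. This holds for $k=1$. If it holds for $k$, then
$$x_k\text{ does not commute with }c_{k+1}.\tag{2}$$
So $x_{k+1}\ne x_k$, although $x_{k+1}$ retracts to $x_k$ in $\Sigma_k$. Hence $x_{k+1}\notin\Sigma_k$. This proves the claim, and (2), for all $k$.

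We use one standard fact. A countable locally finite group $Q$ acts on a tree with finite stabilizers. Hence $H^j(Q;V)=0$ for $j\ge2$ whenever $V$ is a representation over a field in which all element orders are invertible.

### 7.2. The complexes

**Lemma 7.** *There are pointed connected complexes $X_n$ of dimension at most $5$ with $\pi_1X_n=G_n$, and pointed classes $q_n:X_{n+1}\to X_n$ inducing the inclusions, such that $c_n\in J(q_nq_{n+1})$.*

*Proof. Step 1: a model with small mod-$\ell$ cohomological dimension.* Let $E_{n,m}$ be the 3-skeleton of the contractible simplicial set whose set of $k$-simplices is $(G_n/Q_{n,m})^{k+1}$. It is a 2-connected $G_n$-complex whose stabilizers have no $\ell_m$-torsion. It is a point for $m<n$.

We use the Bousfield–Kan functors $R_\infty$ for $R\subset\mathbb Q$ [BK]. They are coaugmented, take values in Kan complexes, preserve the point, and give $R$-localization on simply connected spaces. Set
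$$F_n=\prod_m(\mathbb Z_{(\ell_m)})_\infty E_{n,m}.$$
This is a 2-connected $G_n$-space. The maps of coset sets give $G_{n+1}$-maps $F_{n+1}\to F_n$.

The composite $F_{n+2}\to F_n$ is $G_{n+2}$-equivariantly homotopic to its translate by $c_n$. In a factor $m\ne n$ the two maps are equal, since $c_n\in Q_{n,m}$ and $c_n$ centralizes $G_{n+2}$. In the factor $m=n$ the source is a point. There the homotopy is the edge $(Q_{n,n},c_nQ_{n,n})$, which is fixed by $G_{n+2}$.

Let $E$ be a contractible free $G_1$-complex, and put $Y_n=(E\times F_n)/G_n$. Choose base points using a vertex of $E$ and the trivial cosets. Then $\pi_1Y_n=G_n$, and the natural maps $j_n:Y_{n+1}\to Y_n$ induce the inclusions. Translation by $c_n$ on $E$ is $G_{n+2}$-equivariantly homotopic to the identity. Therefore
$$c_n\in J(j_nj_{n+1}).\tag{3}$$

The equivariant maps
$$F_n\longrightarrow(\mathbb Z_{(\ell_m)})_\infty E_{n,m}\longleftarrow E_{n,m}$$
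are mod-$\ell_m$ homology isomorphisms. For the first map, this holds because the product of the other factors is simply connected with uniquely $\ell_m$-divisible homotopy groups. The complex $E_{n,m}$ has dimension at most 3, and its stabilizers have mod-$\ell_m$ cohomological dimension at most 1. The equivariant cohomology spectral sequence gives
$$H^j(Y_n;V)=0\quad\text{for }j>4\text{ and every }\mathbb F_{\ell_m}G_n\text{-module }V.\tag{4}$$

*Step 2: removing rational homology.* Put $Y_n'=(E\times\mathbb Q_\infty F_n)/G_n$. The bundle $Y_n'\to E/G_n$ has a pointed section, since its fibre is 2-connected and rational, and $G_n$ has rational cohomological dimension at most 1. Let $X_n$ be a CW model of the homotopy pullback of
$$Y_n\longrightarrow Y_n'\longleftarrow E/G_n.$$

The projection $h_n:X_n\to Y_n$ has homotopy fibre $\Omega\mathbb Q_\infty F_n$, which is simply connected and rational. Hence $\pi_1X_n=G_n$, and (4) holds for $X_n$.

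The universal cover $\tilde X_n$ is the homotopy fibre of $F_n\to\mathbb Q_\infty F_n$, so it is rationally acyclic. Consequently
$$H^j(X_n;V)=H^j(G_n;V)=0\quad\text{for }j\ge2\text{ and every }\mathbb QG_n\text{-module }V.\tag{5}$$

By (5) and obstruction theory, $h_n$ induces a $G_n$-equivariant bijection $[X_k,X_n]_*\to[X_k,Y_n]_*$ for every $k$. Define $q_n$ by $h_nq_n=j_nh_{n+1}$. Then (3) implies $c_n\in J(q_nq_{n+1})$.

*Step 3: the dimension.* Dualizing (4) and (5), we get $H_j(X_n;V)=0$ for $j>4$ whenever $V$ is a representation over a prime field. Extensions and direct limits give the same vanishing for all torsion modules. The sequence
$$0\to V\to V\otimes\mathbb Q\to V\otimes\mathbb Q/\mathbb Z\to0$$
gives it for torsion-free modules, and hence it holds for all modules.

The reduced integral homology of $\tilde X_n$ is torsion. Its mod-$\ell_m$ homology is that of $E_{n,m}$, which is countable. So its integral homology is countable, and we may take $X_n$ countable.

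Let $C_*$ be the cellular chain complex of $\tilde X_n$, and put $M=\operatorname{coker}(C_5\to C_4)$. By the vanishing just proved, $\cdots\to C_5\to C_4$ is a free resolution of $M$, and $M$ is flat. A countably presented flat module has projective dimension at most 1 [La]. Hence
$$H^j(X_n;V)=\operatorname{Ext}^{j-4}_{\mathbb ZG_n}(M,V)=0\quad\text{for all }j>5\text{ and all }V.$$
By Wall's theorem [Wa, Theorem E], this vanishing, together with $H_j(\tilde X_n)=0$ for $j>5$, implies that $X_n$ is homotopy equivalent to a complex of dimension at most 5. ∎

### 7.3. Proof of Theorem D(1)

Consider the towers $\mathbf X=(X_n,q_n)$ and $\mathbf X'=(X_n,c_n\cdot q_n)$. By Lemma 7,
$$(c_n\cdot q_n)q_{n+1}=q_nq_{n+1}.$$
So the maps $q_n:X_{n+1}\to X_n$ define a morphism $f:\mathbf X\to\mathbf X'$ of pro-$\mathcal H_*$. After forgetting base points, the towers coincide and $f$ is the identity of pro-$\mathcal H$.

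Suppose $\pi_1f$ were an isomorphism. The image $G_3$ of the third group of $\pi_1\mathbf X$ in the first group of $\pi_1\mathbf X'$ would then contain the image of some bonding map of $\pi_1\mathbf X'$. That is,
$$g_kG_{k+1}g_k^{-1}\subset G_3\quad\text{for some }k.$$
Then $c_1$ would commute with $g_kc_{k+1}g_k^{-1}$, contradicting (2). ∎

### 7.4. Proof of Theorem D(2)

Let $Z_n\subset(S^1)^{\mathbb N}$ be the compact set of sequences $z$ such that $z_i=1$ for $i<n$, and no two consecutive coordinates both differ from $1$. Now let $c_n$ denote the loop around the $n$th coordinate circle. Put
$$T=\Big(\bigcup_{n\ge1}Z_n\times[0,n]\Big)\Big/\big(Z_1\times\{0\}\big).$$
This is a closed subset of the open cone on $Z_1$, so it is locally compact, separable and metrizable. Write $T_{>a}$ for the set of points of height greater than $a$. Its complement is compact, and $T_{>n-1}$ deformation retracts onto $Z_n\times\{n\}$.

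Let $\sigma(t)=\mathbf 1$ for $t\le2$. For $n\ge1$ and $t\in[n+1,n+2]$, let $\sigma(t)$ have $n$th coordinate $e^{2\pi it}$ and all other coordinates $1$. Define
$$f(z,t)=\big(z\,\sigma(t),\ \max(t-2,0)\big).$$
If $n+1<t\le n+2$, then $z\in Z_{n+2}$, so $z\sigma(t)\in Z_n$. Thus $f$ is a proper self-map of $T$.

*The map $f$ is weakly properly homotopic to the identity.* Fix an integer $m\ge1$. On $T_{>m+2}$, lowering the height deforms both the identity and $f$ to the map
$$(z,t)\longmapsto(z,m)=f(z,m+2).$$
This gives a homotopy $h$ between them on $T_{>m+2}$, through heights at least $m$.

Choose a function $\varphi:T\to[0,1]$ equal to $0$ at heights at most $m+3$ and to $1$ at heights at least $m+4$. Multiply the heights of $h$ by $\varphi$, and extend by the cone point. This is a homotopy on all of $T$ between the correspondingly rescaled identity and rescaled $f$. Each rescaled map is homotopic to the original by a homotopy stationary on $T_{>m+4}$. The combined homotopy keeps $T_{>m+4}$ at heights at least $m$, as required.

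*The map $f$ is not a proper homotopy equivalence.* Otherwise it would induce an isomorphism of fundamental pro-groups at infinity, based along $\rho(t)=(\mathbf1,t)$ and $f\rho$. Both towers have terms $\pi_1Z_n$. In the first, the bonding maps are induced by inclusion. In the second, the map $\pi_1Z_k\to\pi_1Z_1$ is inclusion followed by conjugation by $g=c_2\cdots c_k$. The map $\pi_1Z_3\to\pi_1Z_1$ induced by $f$ is the one induced by inclusion.

So, for some $k\ge2$, the element $gc_{k+1}g^{-1}$ would lie in the image of $\pi_1Z_3$. That image commutes with $c_1$, because $S^1\times Z_3\subset Z_1$. Thus $g^{-1}c_1g$ would commute with $c_{k+1}$.

Projection to the first $k+1$ coordinates maps $Z_1$ to a subcomplex of a torus with fundamental group
$$\langle c_1,\dots,c_{k+1}\mid [c_i,c_j]=1\text{ for }|i-j|\ge2\rangle.$$
Send $c_i$ to the transposition $(i,\ i+1)$. Then $g^{-1}c_1g$ goes to $(1,\ k+1)$ and $c_{k+1}$ goes to $(k+1,\ k+2)$. These do not commute, a contradiction. ∎

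## References

- [BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
- [Br] E. M. Brown, Proper homotopy theory in simplicial complexes, in Lecture Notes in Math. 375, Springer, 1974, 41–46.
- [CS] T. A. Chapman and L. C. Siebenmann, Finding a boundary for a Hilbert cube manifold, *Acta Math.* 137 (1976), 171–208.
- [DG] J. Dydak and R. Geoghegan, The behavior on fundamental group of a free pro-homotopy equivalence, *Topology Appl.* 13 (1982), 239–253.
- [DN] J. Dydak and S. Nowak, Strong shape for topological spaces, *Trans. Amer. Math. Soc.* 323 (1991), 765–796.
- [DS] J. Dydak and J. Segal, A list of open problems in shape theory, in *Open Problems in Topology*, North-Holland, 1990.
- [EH] D. A. Edwards and H. M. Hastings, Every weak proper homotopy equivalence is weakly properly homotopic to a proper homotopy equivalence, *Trans. Amer. Math. Soc.* 221 (1976), 239–248.
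- [En] R. Engelking, *General Topology*, Heldermann, 1989.
- [FTW] F. T. Farrell, L. R. Taylor and J. B. Wagoner, The Whitehead theorem in the proper category, *Compositio Math.* 27 (1973), 1–23.
- [He] A. Heller, On the representability of homotopy functors, *J. London Math. Soc.* (2) 23 (1981), 551–562.
- [La] D. Lazard, Autour de la platitude, *Bull. Soc. Math. France* 97 (1969), 81–128.
- [MS] S. Mardešić and J. Segal, *Shape Theory*, North-Holland, 1982.
- [Me] S. A. Melikhov, Steenrod homotopy, *Russian Math. Surveys* 64 (2009); arXiv:0812.1407.
- [Pr] A. V. Prasolov, Cosheafification, arXiv preprint, May 2016.
- [Wa] C. T. C. Wall, Finiteness conditions for CW-complexes, *Ann. of Math.* 81 (1965), 56–69.
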